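\documentclass[11pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb R}

\begin{document}

\title[A short proof of sharp radial estimates]{A short proof of the
sharp estimates for semi-stable radial solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Villegas' sharp pointwise
estimates for semi-stable radial $H^1$ solutions of $-\Delta u=g(u)$
in the punctured unit ball of $\real^N$, together with the estimates
for the extremal solution and its first three derivatives. The proof
rests on the function $t^{-k}-t^{k}$, $k=\sqrt{N-1}$, which vanishes
on the boundary and produces a constant error in the stability
inequality. It yields one explicit energy inequality for all radii and
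all $N\geq 2$. No boundary cut-off and no dyadic decomposition are
needed.

We also show that this energy inequality is optimal for each radius
and each dimension.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $B_1$ be the unit ball of $\real^N$, $N\geq 2$, and let
$g\in C^1(\real)$. We consider radial functions $u\in H^1(B_1)$ that
solve
\begin{equation}\label{eq}
-\Delta u=g(u)\quad\mbox{in } B_1\setminus\{0\}.
\end{equation}
Such a solution is \emph{semi-stable} when
\begin{equation}\label{stab}
\int_{B_1}g'(u)v^2\,dx\leq\int_{B_1}|\nabla v|^2\,dx
\qquad\forall v\in C_c^\infty(B_1\setminus\{0\}).
\end{equation}
We also regard $u$ as a function of $r=|x|$, with derivative $u_r$.
This function is continuous on $(0,1]$, and so, by the equation, it
belongs to $C^3((0,1])$.

The main examples come from the problem
$$
-\Delta u=\lambda f(u)\ \mbox{ in } B_1,\qquad
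u\geq 0\ \mbox{ in } B_1,\qquad
u=0\ \mbox{ on }\partial B_1,
\eqno{(P_\lambda)}
$$
where
\begin{equation}\label{hypf}
f\in C^1([0,\infty))\mbox{ is positive, nondecreasing, convex, and }
\lim_{s\to\infty}\frac{f(s)}{s}=\infty.
\end{equation}
We recall the classical facts by which the extremal solution is defined
(see \cite{BV,D}). There is a largest $\lambda^*\in(0,\infty)$ such
that $(P_\lambda)$ has a minimal solution
$u_\lambda\in C^2(\overline{B_1})$ for each $\lambda\in(0,\lambda^*)$.
These solutions are semi-stable and increase with $\lambda$. Their
pointwise limit $u^*$ as $\lambda\uparrow\lambda^*$ lies in $L^1(B_1)$
and is called the \emph{extremal solution}. Each $u_\lambda$ is radial,
by minimality, and radially decreasing, since $f>0$. These are the only
facts about $(P_\lambda)$ that we shall quote.

Throughout the paper we write
$$
k=\sqrt{N-1},\qquad
\alpha=-\frac N2+\sqrt{N-1}+2=\frac{(3-k)(1+k)}{2},\qquad
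A=B_1\setminus\overline{B_{1/2}},
$$
and $C_N$ stands for constants that depend only on $N$. Note that
$\alpha$ has the sign of $10-N$.

Cabr\'e and Capella \cite{CC} showed that $u^*$ is bounded if $N<10$
and is $O(|\log r|)$ if $N=10$. For $N>10$ they obtained the bound
$Cr^\alpha|\log r|^{1/2}$, and they asked whether the logarithm can be
dropped. Villegas \cite{V} proved that it can. His estimates were later
extended to the $p$-Laplacian \cite{NV} and to Hardy--H\'enon equations
\cite{MV}, and applied to MEMS problems \cite{PV}. Without symmetry,
much longer arguments give H\"older estimates for $N\leq 9$ and BMO or
Morrey estimates for $N\geq 10$; see \cite{CFRS,PZZ,HZZ}.

Our aim is a simpler proof of the three main results of \cite{V}
(Theorems 1.2, 1.6 and 1.7 there). The first concerns $u^*$.

\begin{theorem}[\cite{V}]\label{extremal}
Let $N\geq2$, let $f$ satisfy \eqref{hypf}, and put
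$m=\min_{[1/2,1]}|u^*_r|$. Then:
\begin{enumerate}
\item[i)] $u^*(r)\leq C_N\,m\,(1-r)$ on $[0,1]$, if $N<10$;
\item[ii)] $u^*(r)\leq C_N\,m\,|\log r|$ on $(0,1]$, if $N=10$;
\item[iii)] $u^*(r)\leq C_N\,m\,(r^\alpha-1)$ on $(0,1]$, if $N>10$;
\item[iv)] $|\partial_r^ju^*(r)|\leq C_N\,m\,r^{\alpha-j}$ on $(0,1]$,
for $j=1,2,3$ and every $N$.
\end{enumerate}
\end{theorem}

The other two concern arbitrary semi-stable radial solutions.

\begin{theorem}[\cite{V}]\label{principal}
For $N\geq2$ and $g\in C^1(\real)$, every semi-stable radial solution
$u\in H^1(B_1)$ of \eqref{eq} satisfies, for $0<r\leq1$,
$$
|u(r)|\leq C_N\|u\|_{H^1(A)}\cdot
\begin{cases}
1 & \mbox{if } N<10,\\
1+|\log r| & \mbox{if } N=10,\\
r^\alpha & \mbox{if } N>10.
\end{cases}
$$
\end{theorem}

\begin{theorem}[\cite{V}]\label{derivatives}
In the setting of Theorem \ref{principal}, suppose that $u$ is radially
decreasing. Then the estimate
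$$
|\partial_r^ju(r)|\leq C_N\|\nabla u\|_{L^2(A)}\,r^{\alpha-j}
$$
holds in the following cases:
\begin{enumerate}
\item[i)] $j=1$ and $0<r\leq1/2$, if $g\geq0$;
\item[ii)] $j=1,2$ and $0<r\leq1$, if $g\geq0$ is nondecreasing;
\item[iii)] $j=3$ and $0<r\leq1$, if $g\geq0$ is nondecreasing and
convex.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{V}, Theorem \ref{extremal} iv) is stated for $N\geq10$, and
Theorem \ref{derivatives} for $r\leq1/2$. For $N\geq10$ the rates are
attained: $u^*=2|\log r|$ when $N=10$ and $f(s)=e^s$, and
$u^*=r^\alpha-1$ when $N>10$ and $f(s)=(1+s)^{1-2/\alpha}$ (see
\cite{BV}).
\end{remark}

The proof in \cite{V} inserts a truncation of $t^{-k}$ into a stability
inequality from \cite{CC}. This power has to be cut off near the
boundary, and the resulting energy estimate is proved separately for
$r\leq1/2$, for $r>1/2$ and for $N=2$. A bound for $|u(r)-u(r/2)|$ is
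then summed over dyadic scales, with a different sum for $N<10$, $N=10$
and $N>10$. Theorem \ref{extremal} requires a further division into
cases, as well as the fact that $u^*\in H^1_0(B_1)$. The extension in
\cite{NV} follows the same scheme, and the energy estimate in
\cite{PZZ} also uses a truncated power with a cut-off.

We replace the power and its cut-off by
\begin{equation}\label{S}
S(t)=t^{-k}-t^k,\qquad\mbox{for which}\qquad
S(1)=0,\quad t^2S'^2-k^2S^2=4k^2.
\end{equation}
The last identity is $\cosh^2-\sinh^2=1$. Since its right-hand side is
constant, the error in the stability inequality is a multiple of the
very energy that we wish to estimate,
$$
E(r)=\int_0^r t^{N-3}u_r(t)^2\,dt .
$$
The outcome is the inequality
\begin{equation}\label{cosh}
E(r)\leq\frac{E(1)}{\cosh^2(k\log r)}\qquad\forall r\in(0,1],
\end{equation}
obtained at once for all radii and all dimensions. One integration by
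parts then replaces the dyadic argument. Theorem \ref{extremal} follows
by integrating a single gradient bound, and it does not use
$u^*\in H^1_0(B_1)$.

Several ingredients are borrowed, although we prove all of them. Lemma
\ref{CClemma} is due to Cabr\'e and Capella \cite[Lem.~2.1]{CC}, who
were guided by Simons' theorem on minimal cones. The bound for $g'(u)$
used for the third derivative is also theirs, and we obtain it by
scaling, as in \cite{NV}. Truncating the test function at the radius
$r$ is Villegas' idea, and near the origin we use the shape that he
uses for $N=2$. The monotonicity of $r^{N-1}|u_r|$ and of $|u_r|/r$,
and its role in the derivative estimates, also come from \cite{V}. The
absorption of the inner energy is the usual hole-filling device, and
bounds involving the hyperbolic cosine of a distance are known for
spectral gaps \cite{FT}. We have not found the test function
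\eqref{S} or the inequality \eqref{cosh} in the literature on stable
solutions.

Section \ref{two} contains the complete proofs of the three theorems.
Section \ref{three}, which these proofs do not use, shows that
\eqref{cosh} cannot be improved.

\section{Proof of the main results}\label{two}

Put $w=-u_r$. Equation \eqref{eq} and its derivative read
\begin{gather}
(t^{N-1}w)'=t^{N-1}g(u),\label{ode1}\\
w''+\frac{N-1}{t}\,w'+g'(u)\,w=\frac{k^2}{t^2}\,w.\label{ode2}
\end{gather}
In the next two statements, $u\in H^1(B_1)$ is any semi-stable radial
solution of \eqref{eq}.

\begin{lemma}\label{CClemma}
If $\xi\geq0$ is Lipschitz on $[0,1]$ and $\xi(0)=\xi(1)=0$, then
\begin{equation}\label{hardy}
\int_0^1k^2\xi^2\,t^{N-3}w^2\,dt\leq
\int_0^1t^2\xi'^2\,t^{N-3}w^2\,dt<\infty.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} The second integral is finite because
$u\in H^1(B_1)$. If $\xi$ has compact support in $(0,1)$, then by
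density we may take $v=w\xi$ in \eqref{stab}. Since
$v'^2=w^2\xi'^2+w'(w\xi^2)'$, an integration by parts and \eqref{ode2}
give
$$
0\leq\int_0^1\bigl(v'^2-g'(u)v^2\bigr)t^{N-1}\,dt
=\int_0^1\bigl(t^2\xi'^2-k^2\xi^2\bigr)t^{N-3}w^2\,dt .
$$
In general, apply this to $(\xi-\varepsilon)^+$, whose derivative is at
most $|\xi'|$ in modulus, and let $\varepsilon\downarrow0$ by monotone
convergence. \qed

\begin{proposition}\label{key}
The energy $E(1)$ is finite and \eqref{cosh} holds. In particular,
\begin{equation}\label{decay}
E(r)\leq4r^{2k}E(1)\quad\forall r\in(0,1],\qquad\quad
E(1)\leq3\int_{1/2}^1t^{N-3}w^2\,dt .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} For $0<\rho<r<1$ take
$\xi(t)=\min\{t/\rho,1\}\,S(\max\{t,r\})$. By \eqref{S},
$$
k^2\xi^2-t^2\xi'^2=
\begin{cases}
(N-2)\,\xi^2\geq0 & \mbox{on }(0,\rho),\\
k^2S(r)^2 & \mbox{on }(\rho,r),\\
-4k^2 & \mbox{on }(r,1).
\end{cases}
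$$
Hence \eqref{hardy} gives
$S(r)^2\int_\rho^rt^{N-3}w^2\,dt\leq4\int_r^1t^{N-3}w^2\,dt$. Letting
$\rho\downarrow0$, we find that $E$ is finite and that
\begin{equation}\label{sinh}
S(r)^2E(r)\leq4\bigl(E(1)-E(r)\bigr).
\end{equation}
As $S(r)^2+4=(r^{-k}+r^k)^2=4\cosh^2(k\log r)$, this is \eqref{cosh},
and the first inequality in \eqref{decay} follows. At $r=1/2$, since
$k\geq1$, we get $E(1/2)\leq\frac{16}{25}E(1)$. Thus
$E(1)\leq\frac{25}{9}\bigl(E(1)-E(1/2)\bigr)$, which gives the second.
\qed

\medskip

Note that $E(1)\leq C_N\|\nabla u\|_{L^2(A)}^2$, by \eqref{decay}. The
three ranges of dimensions will enter only through the value of
\begin{equation}\label{H}
H(r)=\int_r^1t^{\alpha-1}\,dt=
\begin{cases}
(1-r^\alpha)/\alpha & \mbox{if } N\neq10,\\
|\log r| & \mbox{if } N=10.
\end{cases}
\end{equation}

\medskip

\noindent{\bf Proof of Theorem \ref{principal}.} Let
$b=N/2+k-2\geq0$, so that $t^{1-\alpha}w^2=t^{-b}E'$ and $2k-b=\alpha$.
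Integrating by parts and using \eqref{decay},
$$
\int_r^1t^{1-\alpha}w^2\,dt\leq E(1)+b\int_r^1t^{-b-1}E(t)\,dt
\leq E(1)\bigl(1+4bH(r)\bigr).
$$
By the Cauchy--Schwarz inequality,
$$
|u(r)-u(1)|^2\leq H(r)\int_r^1t^{1-\alpha}w^2\,dt
\leq E(1)\,H(r)\bigl(1+4bH(r)\bigr).
$$
Moreover
$|u(1)|\leq\int_{1/2}^1(2|u|+|u_r|)\,dt\leq C_N\|u\|_{H^1(A)}$.
Therefore $|u(r)|\leq C_N\|u\|_{H^1(A)}(1+H(r))$, and the theorem
follows from \eqref{H}. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{derivatives}.} Now $w\geq0$, and
\eqref{decay} gives
\begin{equation}\label{decay2}
r^{2-N}E(r)\leq C_N\|\nabla u\|_{L^2(A)}^2\,r^{2(\alpha-1)}
\qquad\forall r\in(0,1].
\end{equation}

i) By \eqref{ode1}, $t^{N-1}w$ is nondecreasing. So for $r\leq1/2$,
$$
E(2r)\geq\int_r^{2r}t^{-N-1}(t^{N-1}w)^2\,dt
\geq2^{-N-1}r^{N-2}w(r)^2,
$$
and we apply \eqref{decay2} at the radius $2r$.

ii) Since $g(u(t))$ is nonincreasing, integrating \eqref{ode1} gives
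$r^{N-1}w(r)\geq r^Ng(u(r))/N$. Thus $0\leq g(u)\leq Nw/r$, and as
$w'=g(u)-(N-1)w/r$, we obtain
\begin{equation}\label{wprime}
-(N-1)\,\frac wr\leq w'\leq\frac wr .
\end{equation}
In particular $w(t)/t$ is nonincreasing, so that
$E(r)\geq r^{N-2}w(r)^2/N$. The case $j=1$ follows from \eqref{decay2},
and then the case $j=2$ from \eqref{wprime}.

iii) Fix a nonzero $\varphi\in C_c^\infty(B_1\setminus\{0\})$ and take
$v(x)=\varphi(x/r)$ in \eqref{stab}. By convexity,
$g'(u)\geq g'(u(r))\geq0$ on the support of $v$, whence
$$
0\leq r^2g'(u(r))\leq
\frac{\int_{B_1}|\nabla\varphi|^2\,dx}{\int_{B_1}\varphi^2\,dx}=C_N .
$$
Now \eqref{ode2} and \eqref{wprime} give $|w''|\leq C_Nw/r^2$, and we
conclude by ii). \qed

\medskip

\noindent{\bf Proof of Theorem \ref{extremal}.} We apply the preceding
proof to $u=u_\lambda$ and $g=\lambda f$; only the values of $g$ on
$[0,\infty)$ are involved. Let $m_\lambda=\min_{[1/2,1]}w$. Since
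$t^{N-1}w$ is nondecreasing and $w/t$ is nonincreasing, on $[1/2,1]$ we
have $w\leq2^{N-1}w(1)\leq2^Nm_\lambda$. Hence
$\|\nabla u_\lambda\|_{L^2(A)}\leq C_Nm_\lambda$, and Theorem
\ref{derivatives} gives
\begin{equation}\label{lambda}
|\partial_r^ju_\lambda(r)|\leq C_Nm_\lambda r^{\alpha-j}\quad(j=1,2,3),
\qquad u_\lambda(r)\leq C_Nm_\lambda H(r).
\end{equation}
The last bound is the integral of the case $j=1$ over $(r,1)$, and for
$N<10$ it includes $r=0$.

Now $m_\lambda\leq2u_\lambda(1/2)\leq2u^*(1/2)$, which is finite
because $u^*$ is integrable and radially nonincreasing. By
\eqref{lambda} and the Arzel\`a--Ascoli theorem, $u_\lambda\to u^*$ in
$C^2([\delta,1])$ for every $\delta\in(0,1)$, and then in
$C^3([\delta,1])$ by \eqref{ode2}. So $m_\lambda\to m$, and
\eqref{lambda} holds for $u^*$ with $m$ in place of $m_\lambda$. By
\eqref{H} this is the theorem; for i), observe that $0<\alpha\leq2$
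gives $1-r^\alpha\leq2(1-r)$. \qed

\section{A family of almost optimal solutions}\label{three}

The next result shows that no other test function can give a better
inequality than \eqref{cosh}. As in \cite[Sect.~3]{V}, we prescribe
$u_r$ first and read off the nonlinearity afterwards.

\begin{proposition}
Fix $N\geq2$ and $r\in(0,1)$. The supremum of $E(r)/E(1)$, over all
$g\in C^1(\real)$ and all nonconstant semi-stable radial solutions
$u\in C^\infty(\overline{B_1})$ of \eqref{eq}, is
$1/\cosh^2(k\log r)$.
\end{proposition}

\noindent{\bf Proof.} Given $\varepsilon>0$, choose
$\zeta\in C^\infty((0,1])$ with $\zeta'<0$ such that $\zeta=S$ on
$[r,1]$, $\zeta(r/2)\leq(1+\varepsilon)S(r)$, and $t\zeta(t)$ is
constant near $0$. Define $M>0$, $w>0$ and $u$ by
$$
\frac{M'}{M}=\frac{k^2\zeta}{t^2|\zeta'|},\quad M(1)=1,\qquad
t^{N-1}w^2|\zeta'|=M,\qquad u(t)=\int_t^1w(s)\,ds .
$$
Near $0$, $M$ is a multiple of $t^{N-1}$ and $w$ is a multiple of $t$.
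So $u$ is smooth on $\overline{B_1}$ and strictly radially decreasing,
and $\Delta u$ is constant near the origin. Hence $u$ solves \eqref{eq}
for some $g\in C^1(\real)$. By construction,
$$
-(t^{N-1}w^2\zeta')'=M'=k^2t^{N-3}w^2\zeta=k^2\zeta E'.
$$
Together with \eqref{ode2}, this says that $\psi=w\zeta$ is a positive
solution of $-\Delta\psi=g'(u)\psi$ in $B_1\setminus\{0\}$. Multiplying
by $v^2/\psi$ and integrating by parts, we obtain \eqref{stab}.

On $[r,1]$ we have $(M\zeta)'=(k^2S^2-t^2S'^2)E'=-4k^2E'$, and on
$[r/2,r]$ we have $\zeta\leq(1+\varepsilon)S(r)$. Therefore
$$
4\bigl(E(1)-E(r)\bigr)=\frac{M(r)S(r)}{k^2},\qquad
S(r)^2E(r)\geq\frac{\bigl(M(r)-M(r/2)\bigr)S(r)}{k^2(1+\varepsilon)}.
$$
Since $\int_{r/2}^r|\zeta'|\,dt\leq\varepsilon S(r)$, the
Cauchy--Schwarz inequality gives
$$
\log\frac{M(r)}{M(r/2)}\geq k^2S(r)\int_{r/2}^r\frac{dt}{t^2|\zeta'|}
\geq\frac{k^2(\log2)^2}{\varepsilon}.
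$$
So the quotient of the two sides of \eqref{sinh} tends to $1$ as
$\varepsilon\to0$, which proves the proposition. \qed

\end{document}
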